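\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eql}{\overset{\mathcal L}{=}}
\newcommand{\inlaw}{\overset{d}{\to}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{$k$-cut on paths: the exact law\\ and the optimal rate of convergence for all $k$}
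\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX_n$ be the number of random cuts needed to remove the root of a path with $n$ nodes, when
every node survives until its $k$-th cut. Cai, Devroye, Holmgren and Skerman showed that for fixed
$k\ge2$, $\cX_n/n^{1-1/k}$ has a limit law $\cB_k$. We show that $\cX_n$ is distributed exactly as
a sum of independent birthday waiting times, one for each cycle of a uniform random permutation.
This identifies $\cB_k$ as a perpetuity and gives all its moments in closed form. We then prove
that the Kolmogorov distance from $\cX_n$ to the best affine image of $\cB_k$ has the exact order
$n^{-1/k}/\min\{k,\log n\}$, uniformly in $k\ge2$. After rounding, the upper bound holds in total
variation. In particular, we find the limit law when $k$ tends to infinity with $n$ at any speed.
\end{abstract}

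\section{Introduction and main results}

\subsection{The \texorpdfstring{$k$}{k}-cut number of a graph}

Take a positive integer $k$ and a finite connected graph with a distinguished node, the root. Cai,
Devroye, Holmgren and Skerman \cite{CDHS} studied the following random attack on the graph:
\begin{enumerate}
\item Give one cut to a uniformly chosen node among those still connected to the root.
\item Delete a node as soon as it has received $k$ cuts.
\item Repeat until the root is deleted.
\end{enumerate}
The total number of cuts is the \emph{$k$-cut number} of the graph.

The case $k=1$ goes back to Meir and Moon \cite{MM}, and Janson \cite{Janson} analysed it through
records. For $k\ge2$, limit laws are known for paths \cite{CDHS}, complete binary trees \cite{CH}
and conditioned Galton--Watson trees \cite{BCH}. Wang \cite{Wang} constructed the last of these
limits from the Brownian continuum random tree. In all these results $k$ is fixed.

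\subsection{The \texorpdfstring{$k$}{k}-cut number of a path}

Let $\cX_n$ be the $k$-cut number of the path with nodes $1,\dots,n$ and root $1$, and let
$\cX_0=0$. As in \cite{CDHS}, we run the attack in continuous time. Node $j$ has a clock $N_j$,
and the clocks are independent Poisson processes of rate one. Let $G_j$ be the time of the $k$-th
ring of $N_j$. It has the $\mathrm{Gamma}(k)$ law, whose distribution function and density we denote
by $F$ and $f$. Node $j$ is cut at each ring of its clock until one of the nodes $1,\dots,j$ is
deleted, so
\begin{equation}\label{eq:clock}
\cX_n\eql\sum_{j=1}^n N_j\Big(\min_{i\le j}G_i\Big).
\end{equation}

The main theorem of \cite{CDHS} says that for each fixed $k\ge2$,
\begin{equation}\label{eq:old}
\cX_n/n^{1-1/k}\inlaw\cB_k .
\end{equation}
There $\cB_k$ is an infinite series built from a Markov chain of record values; its first two
moments are computed and the others are bounded. Berzunza, Cai and Holmgren \cite[Section 4.1]{BCH}
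gave a second proof of \eqref{eq:old} and expressed the $\ell$-th moment of $\cB_k$ as a
$2\ell$-fold integral. To our knowledge, no rate of convergence in \eqref{eq:old} has been proved,
and no limit law for growing $k$.

\subsection{Main results}

Throw balls independently and uniformly into $m$ urns, and let $D_m$ be the number of balls thrown
when some urn first holds $k$ balls. Put $D_0=0$. This is the waiting time of the generalized
birthday problem \cite{KN,Holst}. It determines the law of $\cX_n$ for every $n$.

\begin{theorem}\label{thm:exact}
Let $n,k\ge1$. Let $m_1,m_2,\dots$ be the cycle lengths of a uniform random permutation of
$\{1,\dots,n\}$. Given these lengths, let $D^{(1)},D^{(2)},\dots$ be independent with
$D^{(i)}\eql D_{m_i}$. Then
\[
\cX_n\eql\sum_i D^{(i)}.
\]
\end{theorem}

For $k=1$ this is the classical fact that records and cycles are equidistributed. For $k\ge2$ it
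leads to a simple form of the limit. Let $U,U_0,U_1,\dots$ be uniform on $[0,1]$ and let
$E,E_0,E_1,\dots$ be $\mathrm{Exp}(1)$, all independent. Put $P_0=1$, $P_i=U_1\cdots U_i$ and
$V_i=P_{i-1}-P_i$.

\begin{theorem}\label{thm:law}
Let $k\ge2$. The limit in \eqref{eq:old} can be represented as
\begin{equation}\label{eq:B}
\cB_k=(k!)^{1/k}\sum_{i\ge1}V_i^{1-1/k}E_i^{1/k}.
\end{equation}
Its law is the unique solution of $\cB_k\eql U^{1-1/k}\cB_k+(1-U)^{1-1/k}(k!\,E)^{1/k}$, with
$\cB_k$, $U$, $E$ independent on the right. For every integer $\ell\ge1$,
\begin{equation}\label{eq:mom}
\E\cB_k^\ell=\frac{\ell!\,(k!)^{\ell/k}}{\Gamma(1+\ell-\ell/k)}\,
[s^\ell]\exp\bigg(\sum_{j\ge1}\frac{\Gamma(1+j/k)\,\Gamma(j-j/k)}{j!}\,s^j\bigg),
\end{equation}
where $[s^\ell]$ extracts the coefficient of $s^\ell$. Moreover,
$\log\PP\{\cB_k>x\}\sim-x^k/k!$ as $x\to\infty$.
\end{theorem}

Our main result determines how well $\cB_k$ approximates $\cX_n$, with no restriction on $k$. Write
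$\dK(A,B)=\sup_x|\PP\{A\le x\}-\PP\{B\le x\}|$, and write $\dTV$ for the same supremum taken over
all Borel sets. Let $\cB^*_{n,k}$ be the increasing affine image of $\cB_k$ that has the same mean
and variance as $\cX_n$, and let
\[
\eps_n=\eps_{n,k}=\frac{1}{n^{1/k}\min\{k,\log n\}}.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,n_0>0$ such that for all $n\ge n_0$ and all $k\ge2$,
\begin{equation}\label{eq:main}
c\,\eps_{n,k}\le\inf_{s\in\mathbb R,\ t>0}\dK(\cX_n,\,s+t\cB_k)
\le\dK(\cX_n,\cB^*_{n,k})\le C\eps_{n,k},
\end{equation}
and
\begin{equation}\label{eq:mainTV}
\dTV\big(\cX_n,\lceil\cB^*_{n,k}\rceil\big)\le C\eps_{n,k}.
\end{equation}
Also, $\Var\cX_n$ lies between $c$ and $C$ times $k\,n^{2-2/k}/\min\{k,\log n\}$.
\end{theorem}

Since $\eps_{n,k}\le1/\log n$, the error tends to zero uniformly in $k$. The lower bound says that
no choice of centering and scaling improves its order. At the two ends of the range of $k$ we get
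the following.

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item For fixed $k$, the distance $\dK(\cX_n/n^{1-1/k},\cB_k)$ has the exact order $n^{-1/k}$ if
$k\ge3$, and $n^{-1/2}\log n$ if $k=2$.
\item Let $k=k(n)\to\infty$ at any speed, and let $b=F^{-1}(1/n)$. Then
\[
f(b)\,(\cX_n-nb)\inlaw Z_\infty:=\sum_{i\ge1}V_i\log(E_i/V_i).
\]
The first two moments also converge. The limit has mean $1-\gamma$, where $\gamma$ is Euler's
constant, and variance $1$.
\end{enumerate}
\end{corollary}

\begin{remark}
The idea of splitting the path at the running minima of $(G_j)$ is from \cite{CDHS}. The resulting
segments are dependent, but the dependence disappears once their order is forgotten. We show this
with the fundamental bijection of R\'enyi and Foata \cite[Section 1.3]{Stanley}. Theorem
\ref{thm:exact} is thus a relative of Spitzer's identity \cite{Spitzer} and of the stick-breaking
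description of convex minorants \cite{APRU}. Sums of running minima appear in our proofs; they were
studied in \cite{Grenander,Hoglund} for distribution functions that are linear at zero, which
corresponds to $k=1$. The rate $1/\log n$ for $k\ge\log n$ is the analogue of Hall's rate for
normal extremes \cite{Hall}.
\end{remark}

Section \ref{sec:exact} proves Theorems \ref{thm:exact} and \ref{thm:law} and bounds the density
of $\cB_k$. The upper bounds in Theorem \ref{thm:main} are proved in Section \ref{sec:upper}, and
the lower bound and Corollary \ref{cor} in Section \ref{sec:lower}. Three analytic lemmas used
along the way are deferred to Section \ref{sec:aux}.

From now on $\alpha=1/k$, and $\cB_k$ denotes the series \eqref{eq:B}. The letters $c,C$ denote
positive absolute constants that may change from line to line, and $x\asymp y$ means
$cy\le x\le Cy$. We write $x_+=\max\{x,0\}$.

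\section{The exact distribution}\label{sec:exact}

\subsection{Cycles and birthdays}

Let $T_m=\min\{G_1,\dots,G_m\}$. Together, the clocks $N_1,\dots,N_m$ ring as a Poisson process of
rate $m$, and the labels of the ringing clocks are i.i.d.\ uniform and independent of the ringing
times. So we may take $D_m=\sum_{j\le m}N_j(T_m)$, and then $mT_m$ is $\mathrm{Gamma}(D_m)$ given
$D_m$. This is Holst's Poisson embedding \cite{Holst}. In particular,
\begin{equation}\label{eq:embed}
\E[mT_m\mid D_m]=\Var(mT_m\mid D_m)=D_m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\Pi$ be a uniform permutation of $\{1,\dots,n\}$, independent of the clocks. Write each cycle
of $\Pi$ starting from its element $j$ with the smallest $G_j$. Arrange the cycles so that these
smallest values decrease from left to right, and erase the brackets. This gives a word
$w_1\cdots w_n$.

For fixed clocks with distinct $G_j$, the map $\Pi\mapsto w$ is a bijection: the brackets are
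recovered by opening a new cycle at each left-to-right minimum of $G_{w_1},\dots,G_{w_n}$. Hence $w$
is uniform and independent of the clocks, and $N_{w_1},\dots,N_{w_n}$ are again independent Poisson
processes of rate one. Place them on the path in this order. At a position that holds an element of
the cycle $\cC$, the running minimum equals $\min_{i\in\cC}G_i$. So \eqref{eq:clock} becomes
\[
\cX_n\eql\sum_{\cC}\ \sum_{j\in\cC}N_j\Big(\min_{i\in\cC}G_i\Big).
\]
Given $\Pi$, the inner sums use disjoint sets of clocks. They are therefore independent, and the
one for $\cC$ has the law of $D_{|\cC|}$.
\end{proof}

The cycle containing a given element has uniform length, and the remaining elements are uniformly
permuted. So we can generate the cycle lengths, padded with zeros, by
\[
L_0=n,\qquad L_i=\lfloor U_iL_{i-1}\rfloor,\qquad m_i=L_{i-1}-L_i .
\]
Put $v_i=m_i/n$. By induction on $i$,
\begin{equation}\label{eq:stick}
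0\le nP_i-L_i\le i,\qquad |v_i-V_i|\le i/n,\qquad v_i,V_i\in[0,P_{i-1}].
\end{equation}
The expected number of cycles of length $m\le n$ is $1/m$, so
\begin{equation}\label{eq:mean}
\E\cX_n=\sum_{m=1}^n\E D_m/m .
\end{equation}

\subsection{The moments and the tail of the limit}

\begin{proof}[Proof of Theorem \ref{thm:law}]
That the series \eqref{eq:B} is the limit in \eqref{eq:old} follows from Corollary \ref{cor}(i),
whose proof does not use \eqref{eq:old}. Splitting off the first term of the series gives the
distributional equation. Iterating the equation gives uniqueness, since $P_i\to0$ almost surely.

The points $E_0V_i$, $i\ge1$, form a Poisson process on $(0,\infty)$ with intensity
$x^{-1}\ee^{-x}\dd x$ \cite[Chapter 9]{Kingman}. By Campbell's formula, the $j$-th cumulant of
$\sum_i(E_0V_i)^{1-\alpha}E_i^\alpha=(k!)^{-\alpha}E_0^{1-\alpha}\cB_k$ is
\[
\E E^{j\alpha}\int_0^\infty x^{j(1-\alpha)-1}\ee^{-x}\dd x=\Gamma(1+j\alpha)\Gamma(j-j\alpha).
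\]
Pass from cumulants to moments and divide by $\E E_0^{\ell(1-\alpha)}=\Gamma(1+\ell-\ell\alpha)$
to get \eqref{eq:mom}.

For the tail, fix $k$ and let $\varrho=\alpha^\alpha(1-\alpha)^{1-\alpha}$. By Stirling's formula,
the series in \eqref{eq:mom} converges for $|s|<1/\varrho$, so the coefficient there is at most
$\varrho^\ell\ee^{o(\ell)}$. Also,
$\ell!/\Gamma(1+\ell-\ell\alpha)=\Gamma(1+\ell\alpha)\varrho^{-\ell}\ee^{o(\ell)}$. Taking
$\ell=kj$ gives $\E(\cB_k^k/k!)^j\le j!\,\ee^{o(j)}$. Thus $\E\exp(\theta\cB_k^k/k!)<\infty$ for
all $\theta<1$, which gives the upper bound. The first term of \eqref{eq:B} gives the lower bound,
since for each $\delta\in(0,1)$,
\[
\PP\{\cB_k>x\}\ge\PP\{V_1>1-\delta\}\exp\big(-(1-\delta)^{1-k}x^k/k!\big).\qedhere
\]
\end{proof}

\subsection{The density of the limit}

Let $k\ge2$. To obtain bounds that are uniform in $k$, we rescale $\cB_k$. Define
$g(w)=k(\ee^{\alpha w}-1)$, $\chi(v)=k(v^{1-\alpha}-v)$, and for $0<v\le1$,
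\[
\phi(v,y)=v\,g(\log(y/v))=v^{1-\alpha}g(\log y)+\chi(v),\qquad \phi(0,y)=0 .
\]
Write $\xi=g(\log E)$ and $\xi_i=g(\log E_i)$; their properties are listed in Lemma
\ref{lem:weibull}. Since $\sum_iV_i=1$,
\begin{equation}\label{eq:Z}
Z=Z_k:=k\big((k!)^{-\alpha}\cB_k-1\big)=\sum_{i\ge1}\phi(V_i,E_i).
\end{equation}
Let $\cU=\sigma(U_1,U_2,\dots)$, and define the $\cU$-measurable variables
\[
\tau=\min\{i\ge1:U_i\le9/10\},\qquad S=\sum_{i\ge1}i\,P_{i-1}^{1/10}.
\]
We have $\PP\{\tau>j\}=10^{-j}$ and $V_\tau\ge\frac1{10}(\frac9{10})^{\tau-1}$. Hence $\tau$ has
moments of all orders and $\E V_\tau^{-8}<\infty$. By Minkowski's inequality, $S$ also has moments
of all orders. Throughout, we use the term with index $\tau$ to smooth the sum of the other terms.

\begin{lemma}\label{lem:Z}
For all $k\ge2$:
\begin{enumerate}[(i)]
\item $\E Z^2\le C$ and $Z$ has a density bounded by $C$; hence $\Var Z\asymp1$;
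\item $\dTV(Z,s+tZ)\le C(|s|+|t-1|)$ for all $s\in\mathbb R$ and $t>0$;
\item for each $K>0$, the density of $Z$ on $[0,K]$ is at least a positive constant that depends
only on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weibull}, $|\phi(V_i,E_i)|\le C(1+|\xi_i|)V_i^{1/2}$, so
$\E[Z^2\mid\cU]\le CS^2$. Write $Z=V_\tau^{1-\alpha}\xi_\tau+Q$. Given $\cU$, the variable $Q$ is
independent of $\xi_\tau$, and $\E[|Q|\mid\cU]\le CS$. Given $\cU$ and $Q$, the density of $Z$ is
at most $1/V_\tau$, which proves (i). For (ii) we may assume $|t-1|\le1/2$. By Lemma
\ref{lem:weibull}(ii), the conditional total variation distance is then at most
$C|t-1|+C(|s|+|t-1||Q|)/V_\tau$. Now take expectations.

For (iii), write instead $Z=V_1^{1-\alpha}\xi_1+Q'$. As $\chi(1)=0$, Lemma \ref{lem:weibull}(iii)
gives
\[
|Q'|\le CU_1^{1/2}\Big(1+\sum_{i\ge2}(V_i/U_1)^{1/2}(1+|\xi_i|)\Big).
\]
The last factor is independent of $U_1$ and has bounded mean. So the event
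$\{V_1\ge1/2,\ |Q'|\le1/2\}$, which is independent of $\xi_1$, has probability at least $c$. On
this event, the conditional density of $Z$ on $[0,K]$ is at least the minimum of the density of
$\xi$ on $[-1,2K+1]$. Lemma \ref{lem:weibull}(i) bounds this minimum from below.
\end{proof}

\section{The rate of convergence}\label{sec:upper}

In this section we prove the upper bounds in Theorem \ref{thm:main}. We first approximate the
contribution of one cycle and then sum over the cycles. It is convenient to work with $\cX_n-U_0$,
which has a density. Sections \ref{sec:min}--\ref{sec:all} assume $k\ge3$. The case $k=2$ needs a
further idea and is treated in Section \ref{sec:two}.

\subsection{The minimum of gamma variables}\label{sec:min}

Let $r=F/f$ and $H=-\log(1-F)$. The gamma density is log-concave, so $H$ is convex. Note that
$T_m\eql H^{-1}(E/m)$. Let $x_0\ge10$ be the absolute constant of Lemma \ref{lem:gamma}, and assume
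$n\ge2x_0$. For $m\ge x_0$, put
\[
b_m=F^{-1}(1/m),\qquad \sigma_m=m\,r(b_m)=1/f(b_m).
\]
We abbreviate $b=b_n$, $a=r(b_n)$, $\sigma=\sigma_n=na$ and $\eps=\eps_n$. Lemma \ref{lem:gamma}
gives $\sigma_m\asymp m^{1-\alpha}\sqrt{k/\min\{k,\log m\}}$. Since $k\ge3$, the quantity
$\min\{k,\log m\}^3m^{3\alpha-1}$ is bounded, and therefore
\begin{equation}\label{eq:sizes}
\frac{\sqrt{km^{1-\alpha}}}{\sigma_m}\le C\eps_m,\qquad
\frac{m^{-1/3}}{\log m}\le\eps_m\le\frac1{\log m}.
\end{equation}
By Jensen's inequality, $\E T_m\le H^{-1}(1/m)\le b_m$. With \eqref{eq:embed}, Lemma
\ref{lem:gamma}, and the bound $\E T_m\le k$ for $m<x_0$, we obtain
\begin{equation}\label{eq:ED}
\E D_m\le Ckm^{1-\alpha}\qquad(m\ge1).
\end{equation}

Let $w_0=\log(n/x_0)$, and let $q(w)=F^{-1}(\ee^w/n)$ for $w\le w_0$. For all real $w$, define
\[
I(w)=\int_0^{\min\{w,w_0\}}\big(r'(q(s))-\alpha\big)\dd s,\qquad
h(w)=\int_0^w\ee^{\alpha s+I(s)}\dd s .
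\]
Since $q'=r(q)$, we have $(\log q')'=r'(q)$, and hence
\begin{equation}\label{eq:qh}
q(w)=b+a\,h(w)\qquad(w\le w_0).
\end{equation}
If $I$ were zero, $h$ would equal $g$. The next lemma compares the two functions.

\begin{lemma}\label{lem:h}
\begin{enumerate}[(i)]
\item For all real $w$, we have $I(w)\ge-C\eps|w|$ and
\[
0\le h(w)-g(w)\le C\eps(1+|w|)^C\ee^{2\alpha w_+}.
\]
\item The function $\Psi=h\circ g^{-1}$ is convex on $(-k,\infty)$. The difference $\Psi(z)-z$ is
nondecreasing for $z\ge0$, and is at least $c_1\eps z^2$ for $0\le z\le w_0$. Here $c_1>0$ is
absolute.
\item For all $u>0$, we have $|(H^{-1}(u)-b)/a-h(\log(nu))|\le Cu\,n^\alpha\log^2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gamma}, $r'-\alpha$ is positive and increasing, and $r'(b)-\alpha\asymp\eps$. So
for $w\le0$ we have $-C\eps|w|\le I(w)\le0$, and hence $0\le h(w)-g(w)\le C\eps w^2$.

Let $0\le s\le w_0$ and $x=n\ee^{-s}$. Then $r'(q(s))-\alpha\asymp\eps_x$. Since
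$\log n/\log x\le1+s$,
\begin{equation}\label{eq:epsx}
\eps\,\ee^{\alpha s}\le\eps_x\le\min\big\{\eps(1+s)\ee^{\alpha s},\ 1/(\log n-s)\big\}.
\end{equation}
For $w\ge0$, the two upper bounds give $0\le I(w)\le C\eps(1+w)^2\ee^{\alpha w}$ and
$I(w)\le C\log(1+w)$. Inserting them in $0\le h'(w)-g'(w)\le\ee^{\alpha w}I(w)\ee^{I(w)}$ and
integrating proves (i).

We have $\Psi(0)=0$ and $\Psi'(g(w))=\ee^{I(w)}$. The latter is nondecreasing, and is at least $1$
for $w\ge0$. The lower bound in \eqref{eq:epsx} gives $I(w)\ge c\eps g(w)$ on $[0,w_0]$. Hence
$\Psi'(z)\ge1+c\eps z$ on $[0,g(w_0)]$, an interval that contains $[0,w_0]$. This proves (ii).

For (iii), let $t_0=q(w_0)$. The function $h$ is increasing and convex, and
$h'(w_0)=r(t_0)/a\le Cn^\alpha\sqrt{\log n}$ by Lemma \ref{lem:gamma}. If $u\le1/x_0$, then by
\eqref{eq:qh} we are comparing the values of $h$ at $\log(n(1-\ee^{-u}))$ and at $\log(nu)$. These
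points are at most $w_0$ and differ by at most $u$, so the difference is at most $uh'(w_0)$.

If $u>1/x_0$, then $H^{-1}(u)\ge b$ because $n\ge2x_0$. By concavity of $H^{-1}$,
\[
H^{-1}(u)\le t_0+u/H'(t_0)\le t_0+u/f(t_0)=t_0+a\,x_0u\,h'(w_0).
\]
Also, $h(\log(nu))=h(w_0)+h'(w_0)g(\log(x_0u))$. So both quantities being compared lie between $0$
and $h(w_0)+x_0uh'(w_0)$. This is at most $x_0uh'(w_0)(1+\log n)$, since $h(w_0)\le w_0h'(w_0)$.
\end{proof}

\subsection{One cycle}

\begin{lemma}\label{lem:poisson}
For $k\ge3$ and $m\ge x_0$, we have $\dTV(D_m-U_0,\,mT_m)\le C\eps_m$.
\end{lemma}

\begin{proof}
We have $D_m=j$ exactly when the urn hit by ball $j$ holds $k-1$ earlier balls and the other $j-k$
balls put fewer than $k$ into each remaining urn. Thus
\[
\PP\{D_m=j\}=\PP\{\Bin(j-1,1/m)=k-1\}\,\PP\{D_{m-1}>j-k\}.
\]
So $D_m-U_0$ has density $\beta(y)B(y)$ and $Y=mT_m$ has density $f(y/m)A(y)$, where
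\begin{gather*}
\beta(y)=\PP\{\Bin(\lceil y\rceil-1,1/m)=k-1\},\\
A(y)=\PP\{mT_{m-1}>y\},\qquad B(y)=\PP\{D_{m-1}+k-1\ge y\}.
\end{gather*}
From $(fA-\beta B)_+\le(f-\beta)_+A+f(A-B)_+$, the distance is at most $J_1+J_2$, where
\[
J_1=\E\Big(1-\frac{\beta(Y)}{f(Y/m)}\Big)_+,\qquad
J_2=\int_0^\infty f(y/m)\,(A(y)-B(y))_+\dd y .
\]

We first bound $J_1$. Let $t=y/m$, $j=\lceil y\rceil$ and $\pi_\lambda(i)=\ee^{-\lambda}\lambda^i/i!$.
Since $f(t)=\pi_t(k-1)$, for $j\ge k$ we have $\beta(y)/f(t)=\pi_{y-t}(j-k)/\pi_y(j-1)$. Stirling's
formula and $\log x\le x-1$ give, for $i\ge1$,
\[
\exp\Big(-\frac1{12i}-\frac{(\lambda-i)^2}{\lambda}\Big)\le\sqrt{2\pi i}\,\pi_\lambda(i)\le1 .
\]
If $y\ge2k$, then $y-t$ and $j-k$ are both at least $y/2$, and they differ by at most $|k-t|+1$.
Hence
\[
1-\beta(y)/f(t)\le C\big((k-t)^2+1\big)/y .
\]
This also holds if $y<2k$, because then $t<k/2$ and $(k-t)^2/y\ge k/8$. Therefore
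\[
J_1\le\frac Cm\,\E\frac{(k-T_m)^2+1}{T_m}.
\]
On the event $F(T_m)\le1/x_0$, Lemma \ref{lem:gamma} with $x=1/F(T_m)$ bounds the last fraction by
$Cx^\alpha\log x\le CF(T_m)^{-1/2}$. As $F(T_m)$ is the minimum of $m$ independent uniform
variables, this contributes at most $C\sqrt m$ to the expectation. On the complement we have
$T_m\ge ck$, and there the density of $T_m$ is at most $m(1-1/x_0)^{m-1}f\le Cf$. This contributes
at most $C(k+1)/k$. So $J_1\le Cm^{-1/2}\le C\eps_m$.

For $J_2$, take $(D,T)=(D_{m-1},T_{m-1})$ in the Poisson embedding. Then
$(A(y)-B(y))_+\le\PP\{D+k-1<y<mT\}$, so
\[
J_2\le\E\Big[(mT-D-k+1)_+\sup_{t\le T}f(t)\Big].
\]
The first factor is at most $|(m-1)T-D|+(G_1-k+1)_+$. By \eqref{eq:embed} and \eqref{eq:ED}, its
$L^2$ norm is at most $C\sqrt{km^{1-\alpha}}$. For $t\le b_m$ we have $f(t)\le f(b_m)$, since
$b_m\le k-1$. For $b_m\le t\le T$ we have $f(t)=F(t)/r(t)\le F(T)/r(b_m)$. So the second factor is
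at most $(1+mF(T))/\sigma_m$, whose $L^2$ norm is at most $C/\sigma_m$. The Cauchy--Schwarz
inequality and \eqref{eq:sizes} give $J_2\le C\eps_m$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $1\le m\le n$, $v=m/n$ and $W=\log(E/v)$. Then
\begin{equation}\label{eq:oneTV}
\dTV\big((D_m-U_0-mb)/\sigma,\ \phi(v,E)\big)\le C\eps/v .
\end{equation}
If $(D_m,T_m)$ has the law given by the Poisson embedding and $T_m=H^{-1}(E/m)$, then
\begin{align}
\|(D_m-mT_m)/\sigma\|_2&\le C\eps v^{1/4},\label{eq:c1}\\
\|m(T_m-b)/\sigma-v\,h(W)\|_2&\le Cn^{-2/5}v^{1/4},\label{eq:c2}\\
\|v\,h(W)-\phi(v,E)\|_2&\le C\eps v^{1/4}.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:c1} equals $\sqrt{\E D_m}/\sigma$. By \eqref{eq:ED} and
\eqref{eq:sizes}, this is at most $C\eps v^{(1-\alpha)/2}$. By Lemma \ref{lem:h}(iii), the left side
of \eqref{eq:c2} is at most $Cn^{\alpha-1}\log^2n\le Cn^{-13/20}$, which suffices as $v\ge1/n$.
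Since $2\alpha<3/4$, Lemma \ref{lem:h}(i) gives
$|h(W)-g(W)|\le C\eps v^{-3/4}(1+E)(1+|\log E|)^C$, and \eqref{eq:c3} follows.

We turn to \eqref{eq:oneTV}. As $\eps/v\ge c/m$, we may assume $m\ge x_0$. By \eqref{eq:epsx},
$\eps_m\le C\eps/v$. So by Lemma \ref{lem:poisson}, it suffices to bound the distance between
$(T_m-b)/a$ and $g(W)$.

The density of $mF(T_m)$ is at most $\ee^{-y(1-1/m)}$, so $\dTV(F(T_m),E/m)\le1/(m-1)$. Also,
$\PP\{W>w_0\}=\ee^{-m/x_0}$. By \eqref{eq:qh}, it follows that
$\dTV((T_m-b)/a,\,h(W))\le C/m\le C\eps/v$.

It remains to compare $h(W)$ with $g(W)$, or equivalently $\Theta(W)$ with $W$, where
$\Theta=g^{-1}\circ h$. Let $\Delta(w)=\Theta(w)-w$. By Lemma \ref{lem:h}(i) and the convexity of
$g$,
\[
0\le\Delta(w)\le\frac{h(w)-g(w)}{g'(w)}\le C\eps(1+|w|)^C\ee^{\alpha|w|}\le C\eps\,\ee^{|w|/2}.
\]
We have $\Theta'=\ee^{I-\alpha\Delta}>0$, and $W$ has density $\nu(w)=v\ee^w\exp(-v\ee^w)$. By a
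change of variables,
\[
\dTV(\Theta(W),W)=\E\Big(1-\frac{\nu(\Theta(W))\Theta'(W)}{\nu(W)}\Big)_+ .
\]
The fraction is at least $\exp\big(I(W)-E(\ee^{\Delta(W)}-1)\big)$. Considering
$\Delta(W)\le1$ and $\Delta(W)>1$ separately, we see that the positive part is at most
\[
C\eps|W|+(1+2E)\Delta(W)\le C\eps(1+E)\ee^{|W|/2}\le C\eps v^{-1/2}(1+E)(E^{1/2}+E^{-1/2}).
\]
Its expectation is at most $C\eps/v$.
\end{proof}

\subsection{All cycles}\label{sec:all}

\begin{proposition}\label{pro:three}
Let $k\ge3$ and $\hat X=(\cX_n-nb)/\sigma$. Then $\dTV(\hat X-U_0/\sigma,\,Z)\le C\eps$, and there
is a coupling with $\|\hat X-Z\|_2\le C\eps$.
\end{proposition}

\begin{proof}
Condition on $\cU$. Independently for each $i$ with $m_i\ge1$, construct $(D^{(i)},T^{(i)})$ as in
Lemma \ref{lem:one}, with $m=m_i$ and $E=E_i$. Put $D^{(i)}=0$ if $m_i=0$. Let
\[
A_i=(D^{(i)}-m_ib)/\sigma,\qquad B_i=\phi(V_i,E_i).
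\]
The pairs $(A_i,B_i)$ are conditionally independent. We have $Z=\sum_iB_i$, and by Theorem
\ref{thm:exact} we may take $\hat X=\sum_iA_i$. By \eqref{eq:stick} and Lemma
\ref{lem:weibull}(iii),
\begin{equation}\label{eq:disc}
|\phi(v_i,E_i)-\phi(V_i,E_i)|\le C(1+|\xi_i|)\,(i/n)^{2/5}P_{i-1}^{1/10}.
\end{equation}
Combine this with \eqref{eq:c1}--\eqref{eq:c3} and $n^{-2/5}\le C\eps$. In the conditional $L^2$
norm we get $\sum_i\|A_i-B_i\|_2\le C\eps S$, which proves the second claim.

For the first claim, we begin by replacing $A_\tau-U_0/\sigma$ with $B_\tau$. If
$nV_\tau\ge2\tau$, then $v_\tau\asymp V_\tau$ by \eqref{eq:stick}. In this case \eqref{eq:oneTV}
and Lemma \ref{lem:weibull} show that the conditional distance between the two variables is at most
\[
\frac{C\eps}{v_\tau}+C\Big|\log\frac{v_\tau}{V_\tau}\Big|+\frac{C|v_\tau-V_\tau|^{1/2}}{V_\tau}
\le\frac{C\eps\tau}{V_\tau}.
\]
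If $nV_\tau<2\tau$, the final bound holds trivially.

Next we replace $\sum_{i\ne\tau}A_i$ with $\sum_{i\ne\tau}B_i$. Both sums are conditionally
independent of $B_\tau$. By Lemma \ref{lem:weibull}(ii), a shift by $s$ changes the law of $B_\tau$
by at most $C|s|/V_\tau$ in total variation. So this step costs at most $C\eps S/V_\tau$. The claim
follows, because $\E[(\tau+S)/V_\tau]<\infty$.
\end{proof}

\subsection{The case \texorpdfstring{$k=2$}{k=2}}\label{sec:two}

When $k=2$, each of the roughly $\log n$ cycles makes an error of constant order. Adding these
errors would lose a logarithm. We avoid the loss by matching the means and using Zolotarev's
second-order metric, as in the contraction method \cite{NR}.

Write $\cB=\cB_2$, and let $\cB'$ be an independent copy. Let $\kappa_j=\E\cX_j-\sqrt{2\pi j}$ and
$\tilde X_j=\sqrt j\,\cB+\kappa_j$. Since $\E\cB=\sqrt{2\pi}$, the variables $\tilde X_j$ and
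$\cX_j$ have the same mean. It is classical that
$\E D_m=\sqrt{\pi m/2}+\frac23+O(m^{-1/2})$ \cite[Section 1.2.11.3]{Knuth}. So \eqref{eq:mean} gives
\begin{equation}\label{eq:kappa}
\kappa_j=\tfrac23\log(j+1)+O(1)\qquad(j\ge0).
\end{equation}
Let $R_x$ denote a variable with the law of $\sqrt{2xE}$. By \eqref{eq:B}, given $\cU$, the variable
$\sqrt n\,\cB$ is a sum of independent variables $R_{nV_i}$.

\begin{proposition}\label{pro:two}
For $k=2$ and $n\ge1$,
\[
\dTV(\cX_n-U_0,\tilde X_n)\le Cn^{-1/2},\qquad|\Var\cX_n-n\Var\cB|\le C\sqrt n .
\]
\end{proposition}

\begin{proof}
For square integrable $A,B$ with the same mean $\mu$, let $\zeta(A,B)$ be the supremum of
$|\E\omega(A)-\E\omega(B)|$ over all functions $\omega$ whose derivative is $1$-Lipschitz. Adding
the same independent variable to $A$ and $B$ does not increase $\zeta$. In the supremum we may
assume $\omega'(\mu)=0$, so for any coupling,
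\begin{equation}\label{eq:zeta}
\zeta(A,B)\le\tfrac12\|A-B\|_2\big(\sqrt{\Var A}+\sqrt{\Var B}\big).
\end{equation}

We first show that $z_j:=\zeta(\cX_j,\tilde X_j)\le C\sqrt j$. Clearly $z_0=0$. Let $j\ge1$ and
$L=\lfloor jU\rfloor$, and consider
\[
A=D_{j-L}+\sqrt L\,\cB'+\kappa_L,\qquad B=R_{j(1-U)}+\sqrt{jU}\,\cB'+\kappa_j .
\]
Here $B\eql\tilde X_j$. By Theorem \ref{thm:exact}, $\cX_j\eql D_{j-L}+\cX_L$, with summands that are
independent given $L$. So $\E A=\E\cX_j=\E B$ and $\zeta(\cX_j,A)\le j^{-1}\sum_{l<j}z_l$. By Lemma
\ref{lem:rayleigh}, \eqref{eq:kappa} and $(j+1)/(L+1)\le2/U$, there is a coupling with
$\|A-B\|_2\le C$. Then \eqref{eq:zeta} gives
\[
z_j\le\frac1j\sum_{l<j}z_l+C\sqrt j .
\]
As $\sum_{l<j}\sqrt l\le\frac23j^{3/2}$, induction gives $z_j\le3C\sqrt j$. Taking
$\omega(y)=y^2/2$ proves the variance estimate.

The density $y\ee^{-y^2/2}\mathbf 1_{y>0}$ of $R_1$ is continuous, and its derivative is integrable
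and has bounded variation. So if $\omega$ is measurable with $|\omega|\le1$, the function
$y\mapsto\E\omega(y+R_x)$ has a derivative that is bounded by $C/\sqrt x$ and is $C/x$-Lipschitz.
Hence, for $(A,B)$ independent of $R_x$,
\begin{equation}\label{eq:smooth}
\dTV(R_x+A,\,R_x+B)\le C\min\big\{\E|A-B|/\sqrt x,\ \zeta(A,B)/x\big\},
\end{equation}
where the second bound applies if the means agree.

Now condition on $\tau,U_1,\dots,U_\tau$, and put $x=nV_\tau$. With independent summands in each
line,
\begin{align*}
\cX_n-U_0&\eql(D_{m_\tau}-U_0)+\sum_{i<\tau}D_{m_i}+\cX_{L_\tau},\\
\tilde X_n&\eql R_x+\sum_{i<\tau}R_{nV_i}+\sqrt{nP_\tau}\,\cB'+\kappa_n .
\end{align*}
We pass from the first line to the second in three steps.
\begin{enumerate}
\item Replace $D_{m_\tau}-U_0$ with $R_x$. By Lemma \ref{lem:rayleigh} and \eqref{eq:stick}, this
costs at most $C\tau/\sqrt x$ in total variation.
\item Replace $\cX_{L_\tau}$ with $\sqrt{L_\tau}\,\cB'+\kappa_{L_\tau}$. Since
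$L_\tau\le nP_\tau\le9x$, the second bound in \eqref{eq:smooth} shows that this costs at most
$C/\sqrt x$.
\item Replace the remaining terms, using the first bound in \eqref{eq:smooth}. By Lemma
\ref{lem:rayleigh}, \eqref{eq:stick} and \eqref{eq:kappa}, this costs at most
$C\big(\tau^{3/2}+\log\frac{n+1}{L_\tau+1}\big)/\sqrt x$.
\end{enumerate}
By \eqref{eq:stick}, $(n+1)/(L_\tau+1)\le2\tau/P_\tau$, and $\log(1/P_\tau)\le\tau+\log(1/U_\tau)$.
So the total cost is at most $C(\tau^2+\log(1/U_\tau))/\sqrt{nV_\tau}$, which has expectation at
most $Cn^{-1/2}$.
\end{proof}

\subsection{Finishing the proof of the upper bounds}

Let $k\ge2$ and let $n$ be large. Propositions \ref{pro:three} and \ref{pro:two} provide $\mu$ and
$s\asymp n^{1-\alpha}\sqrt{k/\min\{k,\log n\}}$ with two properties. First,
$\dTV(\cX_n-U_0,\,\mu+sZ)\le C\eps_n$. Second, the mean and the standard deviation of $\mu+sZ$ differ
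from those of $\cX_n$ by at most $C\eps_ns$. As $\eps_n\le1/\log n$, Lemma \ref{lem:Z}(i) gives the
order of $\Var\cX_n$. Then Lemma \ref{lem:Z}(ii) gives $\dTV(\mu+sZ,\cB^*_{n,k})\le C\eps_n$. Since
$\lceil\cX_n-U_0\rceil=\cX_n$, this proves \eqref{eq:mainTV}.

The densities of $\mu+sZ$ and $\cB^*_{n,k}$ are at most $C/s\le C\eps_n$, so rounding changes their
distribution functions by at most $C\eps_n$. This proves the upper bound in \eqref{eq:main}, and
also
\begin{equation}\label{eq:K}
\dK(\hat X,Z)\le C\eps_n\quad(k\ge3),\qquad \dK(\cX_n,\tilde X_n)\le Cn^{-1/2}\quad(k=2).
\end{equation}

\section{The rate is optimal}\label{sec:lower}

\subsection{The lower bound}

Let $k=2$. Since $\Var\cX_n\le Cn$, Chebyshev's inequality shows that $\cX_n$ has an atom of mass
at least $cn^{-1/2}$. Its Kolmogorov distance from any continuous law is at least half of this mass,
as required.

Let $k\ge3$. The idea is that the convexity of $\Psi$ moves the right tail of $\hat X$ near $z$ by
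at least a multiple of $\eps z^2$, and an affine map cannot imitate this. By \eqref{eq:Z}, it
suffices to prove $\dK(\hat X,s+tZ)\ge c\eps$ for all $s$ and all $t>0$. We may assume that this
distance is at most $\eps$.

By \eqref{eq:K}, we then have $|\PP\{Z\le s+tz\}-\PP\{Z\le z\}|\le C\eps$ for all $z$. Take $z=1$
and $z=2$, and apply Lemma \ref{lem:Z}(iii) on $[0,3]$. For $n$ larger than an absolute constant,
this yields
\[
|s|+|t-1|\le C_1\eps
\]
with $C_1$ absolute. Fix an absolute constant $K\ge2$ such that $c_1K^2/4\ge C_1(K+1)+1$, and put
$\eta=C_1(K+1)\eps$. Let $n$ be so large that $w_0\ge K$ and $\eta+\eps\le1$. Fix a smooth
nondecreasing function $\omega$ that equals $0$ on $(-\infty,K]$ and $1$ on $[K+1,\infty)$. For all
$z>-k$,
\begin{equation}\label{eq:test}
\omega(s+tz)\le\omega(z+\eta),\qquad \omega(\Psi(z))\ge\omega(z+\eta+\eps).
\end{equation}
The first inequality holds for $z\in[0,K+1]$ by the choice of $\eta$, and is trivial for other $z$.
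The second holds for $z\ge K/2$ by Lemma \ref{lem:h}(ii), and its right side vanishes for $z<K/2$.

Use the coupling in the proof of Proposition \ref{pro:three}. With sums over those $i$ for which
$m_i\ge1$, put
\[
\hat Y=\sum_i\frac{m_i(T^{(i)}-b)}{\sigma},\qquad
Z^h=\sum_iv_i\,h\Big(\log\frac{E_i}{v_i}\Big),\qquad
Z^g=\sum_iv_i\,g\Big(\log\frac{E_i}{v_i}\Big).
\]
By \eqref{eq:embed}, $\E[\hat Y\mid\hat X]=\hat X$ and $\E(\hat Y-\hat X)^2=\E\cX_n/\sigma^2$. The
latter is at most $C\eps^2$, by \eqref{eq:mean}, \eqref{eq:ED} and \eqref{eq:sizes}. Taylor's formula
therefore gives $|\E\omega(\hat Y)-\E\omega(\hat X)|\le C\eps^2$. By \eqref{eq:c2} and
\eqref{eq:disc},
\[
\E|\hat Y-Z^h|+\E|Z^g-Z|\le Cn^{-2/5}.
\]
Since $\sum_iv_i=1$ and $\Psi$ is convex, Jensen's inequality gives $Z^h\ge\Psi(Z^g)$. Combining
these facts with \eqref{eq:test}, we obtain
\[
\E\omega(\hat X)-\E\omega(s+tZ)\ge
\E\big[\omega(Z+\eta+\eps)-\omega(Z+\eta)\big]-C(\eps^2+n^{-2/5}).
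\]
The expectation on the right equals $\int_\eta^{\eta+\eps}\E\omega'(Z+u)\dd u$. By Lemma
\ref{lem:Z}(iii) on $[0,K+1]$, it is at least $c\eps$. By \eqref{eq:sizes}, the error term is
$o(\eps)$ as $n\to\infty$, uniformly in $k$. The left side is at most $\dK(\hat X,s+tZ)$, because
$\omega'\ge0$ and $\int\omega'=1$. This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor}}

(i) Fix $k\ge3$; here the constants may depend on $k$. As $t\to0$, we have
$F(t)=(1+O(t))t^k/k!$ and $r(t)=(1+O(t))t/k$. So both $nb$ and $k\sigma$ equal
$(k!)^\alpha n^{1-\alpha}(1+O(n^{-\alpha}))$. By \eqref{eq:Z} and Lemma \ref{lem:Z}(ii),
$\dTV(nb+\sigma Z,\,n^{1-\alpha}\cB_k)=O(n^{-\alpha})$. The upper bound now follows from
\eqref{eq:K}, and the lower bound from \eqref{eq:main}.

For $k=2$, parts (i) and (iii) of Lemma \ref{lem:Z} show that $\dK(\cB,\cB+s)\asymp s$ for small
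$s>0$. Take $s=\kappa_n/\sqrt n$, and apply \eqref{eq:kappa} and \eqref{eq:K}.

(ii) As $k\to\infty$, $\phi(v,y)\to v\log(y/v)$. Lemma \ref{lem:weibull} gives
$|\phi(V_i,E_i)|\le C(1+E_i+|\log E_i|)V_i^{1/2}$ for all $k$. By dominated convergence,
$Z_k\to Z_\infty$ in $L^2$. Since $\hat X=f(b)(\cX_n-nb)$, Proposition \ref{pro:three} gives the
convergence of the law and of the first two moments.

Finally, let $\mu_\ell=(k!)^{-\ell\alpha}\E\cB_k^\ell$. By \eqref{eq:mom},
$\mu_1=\Gamma(1+\alpha)/(1-\alpha)=1+(1-\gamma)\alpha+O(\alpha^2)$, and
\[
\frac{\mu_2}{\mu_1^2}=\frac{1-\alpha}2\bigg(\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha)^2}
+\frac{\Gamma(1-\alpha)^2}{(1-2\alpha)\Gamma(1-2\alpha)}\bigg)=1+\alpha^2+O(\alpha^3).
\]
Hence $\E Z_k\to1-\gamma$ and $\Var Z_k\to1$. \qed

\section{Some auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:weibull}
For all $k\ge2$, the variable $\xi=k(E^\alpha-1)$ satisfies the following.
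\begin{enumerate}[(i)]
\item $\log E\le\xi\le E-1$. The density $p$ of $\xi$ is at most $1$, and
$p(x)\ge\exp(-1-\ee^x)$ for $x\ge-1$.
\item $\dTV(\xi,s+t\xi)\le C(|s|+|\log t|)$ for $s\in\mathbb R$ and $t>0$.
\item For $v,v'\in[0,1]$, we have $|\chi(v)-\chi(v')|\le C|v-v'|^{1/2}$ and
\[
|\phi(v,E)-\phi(v',E)|\le C(1+|\xi|)|v-v'|^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $\xi$ hold because $(y^\alpha-1)/\alpha$ increases with $\alpha$. For $x>-k$,
\[
p(x)=(1+x/k)^{k-1}\exp\big(-(1+x/k)^k\big).
\]
Now (i) follows from $y^{1-\alpha}\ee^{-y}\le1$, $(1-1/k)^{k-1}\ge\ee^{-1}$ and
$(1+x/k)^k\le\ee^x$.

The function $p$ is absolutely continuous on $\mathbb R$ and unimodal, with mode
$x_*=g(\log(1-\alpha))\in[-1,0]$. So $\int|p'|\le2$ and $\int|x-x_*||p'(x)|\dd x=1$. Hence the
density of $s+\ee^u\xi$ has derivative of bounded $L^1$ norm in $u$, and also in $s$ when $u=0$.
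This gives (ii).

For $k\ge3$, we have
$|\chi'(v)|=|g(\log(1/v))-v^{-\alpha}|\le v^{-1/3}(1+\log(1/v))\le Cv^{-1/2}$. For $k=2$, we have
$\chi'(v)=v^{-1/2}-2$. The derivative of $v^{1-\alpha}$ is also at most $v^{-1/2}$. Integration
gives (iii).
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $k\ge2$. The functions $r=F/f$ and $r'-\alpha$ are positive and increasing on $(0,\infty)$.
There is an absolute constant $x_0\ge10$ such that for $x\ge x_0$, with $t=F^{-1}(1/x)$ and
$\Lambda=\min\{k,\log x\}$, we have $t\le k-\sqrt k$ and
\[
t\asymp kx^{-\alpha},\qquad(k-t)^2\asymp k\Lambda,\qquad
r(t)\asymp x^{-\alpha}\sqrt{k/\Lambda},\qquad r'(t)-\alpha\asymp x^{-\alpha}/\Lambda=\eps_x .
\]
\end{lemma}

\begin{proof}
Write $k^{\overline j}=k(k+1)\cdots(k+j-1)$. From $F(t)=\ee^{-t}\sum_{i\ge k}t^i/i!$ we get
\[
r(t)=\sum_{j\ge1}\frac{t^j}{k^{\overline j}},\qquad
r'(t)-\alpha=\sum_{j\ge2}\frac{j\,t^{j-1}}{k^{\overline j}},
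\]
which proves the first claim. By the central limit theorem, $\inf_{k\ge2}F(k-\sqrt k)>0$. Choose
$x_0\ge10$ with $1/x_0$ below this infimum. Then $d:=k-t\ge\sqrt k$. We claim that
\begin{equation}\label{eq:r}
r(t)\asymp t/d,\qquad r'(t)-\alpha\asymp t/d^2 .
\end{equation}
Let $\rho=t/k$. The upper bounds follow from $k^{\overline j}\ge k^j$ by summing the series. If
$\rho\le1/2$, the first terms of the series give the lower bounds. If $\rho>1/2$, keep the terms
with $j\le2k/d$, and note that $2k/d>4$. For these terms, $\rho^j\ge\rho^{2/(1-\rho)}\ge1/16$ and
$k^{\overline j}\le k^j\ee^{j^2/(2k)}\le\ee^2k^j$. So the two sums are at least $ck/d$ and
$ck/d^2$, which proves \eqref{eq:r}.

Let $\psi=\rho-1-\log\rho$. Stirling's formula gives $f(t)\asymp\rho^{-1}k^{-1/2}\ee^{-k\psi}$.
Since $1/x=f(t)r(t)$, \eqref{eq:r} yields
\begin{equation}\label{eq:logx}
\log x=k\psi+\log(d/\sqrt k)+O(1).
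\end{equation}
Dividing by $k$ shows that $-\log\rho=\alpha\log x+O(1)$, that is, $t\asymp kx^{-\alpha}$. Next,
$k\psi\ge d^2/(2k)\ge\max\{1/2,\log(d/\sqrt k)\}$ and $\log x\ge1$, so \eqref{eq:logx} also gives
$\log x\asymp k\psi$. As $\min\{1,\psi\}\asymp(1-\rho)^2$ for $0<\rho<1$, we conclude that
$\Lambda\asymp d^2/k$. The last two estimates now follow from \eqref{eq:r}.
\end{proof}

\begin{lemma}\label{lem:rayleigh}
Let $k=2$, let $m\ge0$ be an integer and let $x>0$. There is a coupling with
$\|D_m-R_x\|_2\le C(1+|m-x|^{1/2})$. Moreover,
\[
\dTV(D_m-U_0,\,R_x)\le C(1+|m-x|)/\sqrt x .
\]
\end{lemma}

\begin{proof}
First let $x=m\ge1$. We have $\PP\{D_m>j\}=\ee^{-\lambda(j)}$, where
$\lambda(j)=-\sum_{0\le i<j}\log(1-i/m)$ for $j\le m$ and $\lambda(j)=\infty$ for $j>m$. Take
$D=\min\{j:\lambda(j)\ge E\}$ and $R=\sqrt{2mE}$. From $E>\lambda(D-1)\ge(D-2)^2/(2m)$ we get
$D\le R+2$. If $D\le m/2$, then $E\le\lambda(D)\le D^2/(2m)+D^3/(3m^2)$, so $R\le D+D^2/(3m)$. If
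$D>m/2$, then $R\le2DR/m$. In both cases $|D-R|\le C(1+E)$.

The densities of $D-U_0$ and $R$ at $y>0$ are $\frac{\lceil y\rceil-1}m\PP\{D\ge y\}$ and
$\frac ym\PP\{R\ge y\}$. Their $L^1$ distance is at most
\[
\frac{\E D}m+\frac{\E|D^2-R^2|}{2m}\le Cm^{-1/2}.
\]

For general $m$ and $x$, the first claim follows from $|\sqrt m-\sqrt x|\le|m-x|^{1/2}$. The second
claim is trivial unless $x\ge1$ and $|m-x|\le x/2$. In that case it follows from
$\dTV(R_m,R_x)\le C|\log(m/x)|\le C|m-x|/x$.
\end{proof}

\end{document}
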